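\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate}

\newcommand{\CM}{Cohen-Macaulay}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\w}{\mathfrak{w}}
\newcommand{\Af}{\mathfrak{A}}
\newcommand{\Bf}{\mathfrak{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\rt}{\rightarrow}
\newcommand{\ov}{\overline}
\newcommand{\Om}{\Omega}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ass}{\operatorname{Ass}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\coker}{\operatorname{coker}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
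\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{para}[theorem]{}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Brauer-Thrall theorems]{Brauer-Thrall theorems for Cohen-Macaulay associated graded modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(A,\m)$ be a local ring of dimension $d$ whose associated graded ring $G(A)$ is \CM. We study the indecomposable maximal \CM\ modules $M$ with $G(M)$ \CM. Suppose that $d\geq 2$, that the residue field is infinite and that $A$ does not have minimal multiplicity. We show that there are infinitely many such modules in each of infinitely many multiplicities if $d=2$, if $G(A)$ is Koszul, if $A$ is a strict complete intersection, and for a large class of rings of dimension three. Nothing is assumed about the singular locus. We also show that a complete strict complete intersection with a non-isolated singularity has infinitely many indecomposable Ulrich modules of one multiplicity, over any residue field. The analogous statements for $\m$-primary ideals are false in dimension two.
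\end{abstract}

\maketitle

\section{introduction}
Let $(A,\m)$ be a Noetherian local ring of dimension $d$ with residue field $k$. For an ideal $I$ and a finitely generated module $M$ put $G_I(M)=\bigoplus_{n\geq 0}I^nM/I^{n+1}M$. We write $G(M)$ when $I=\m$, and $e(M)$ for the multiplicity of $M$. Call a non-zero module $M$ \emph{strict} if it is maximal \CM\ (MCM) and $G(M)$ is \CM.

For rings with $G(A)$ \CM, Puthenpurakal \cite{P} raised the following questions.
\begin{enumerate}
\item Is there a strict module which is not free?
\item How large is the supply of indecomposable strict modules?
\begin{enumerate}
\item (\emph{Brauer-Thrall-I}) Are their multiplicities unbounded?
\item (\emph{weak Brauer-Thrall-II}) Are there infinitely many of bounded multiplicity?
\end{enumerate}
\end{enumerate}
Modules are always counted up to isomorphism. We say that \emph{Brauer-Thrall-II} holds if there are infinitely many integers each of which is the multiplicity of infinitely many indecomposable strict modules. This property answers all three questions positively.

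Let us recall the earlier results.

(1) A singular ring $A$ has such a module if $d\leq 2$, see \cite[Section 9]{P}. The same is true if $A$ has minimal multiplicity, since then every non-zero MCM module is strict \cite[2.8]{P}, and if $A$ has an Ulrich module. Ulrich modules exist over \emph{strict complete intersections} \cite[2.5]{HUB}. By these we mean rings $Q/(f_1,\ldots,f_c)$ with $Q$ regular local and the initial forms of the $f_i$ a regular sequence in $G(Q)$.

2(a) For rings of minimal multiplicity this is the classical question on MCM modules, surveyed in \cite{LW}. The other case recorded in \cite{P} concerns isolated hypersurface singularities of even dimension. For reduced standard graded rings, Faenzi and Pons-Llopis \cite{FP} determined the representation type of the category of all graded MCM modules.

2(b) This is the subject of \cite{P}. It is proved there for Henselian rings in three cases: non-isolated singularities of dimension at most two, strict complete intersections for which $f_1$ has a suitable factorization, and certain quotients of polynomial or power series extensions. Mishra and Puthenpurakal \cite{MP} extended the method to integral closure filtrations. It requires an Ext module of positive dimension, so it does not apply to isolated singularities.

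To state our results, say that a standard graded $k$-algebra $G$ is \emph{$c$-linear} if $\Tor^G_i(k,k)$ is concentrated in degree $i$ for all $i\leq c$. Every $G$ is $1$-linear. It is $2$-linear if and only if it is defined by quadrics, and a Koszul algebra is $c$-linear for all $c$. We call $A$ \emph{graded} if it is the localization or the completion of a standard graded $k$-algebra at its irrelevant ideal. Our main result is the following.

\begin{theorem}\label{main}
Assume that $G(A)$ is \CM, that $d\geq 2$, that $k$ is infinite and that $A$ does not have minimal multiplicity. Assume also one of the following.
\begin{enumerate}[\rm (i)]
\item $G(A)$ is $(d-1)$-linear; for instance $d=2$, or $G(A)$ is Koszul.
\item $A$ has an Ulrich module $U$, and either $G(A)$ is Gorenstein or $\Supp G(U)=\Spec G(A)$; for instance $A$ is a strict complete intersection.
\item $G(A)$ is $(d-2)$-linear (no condition if $d=3$), $k$ is algebraically closed, and either $A$ is graded, or $A$ is Henselian and $G(A)$ is reduced.
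\end{enumerate}
Then Brauer-Thrall-II holds. More precisely, there is a constant $\gamma$ such that for every $n\geq 1$ there are infinitely many indecomposable strict modules $M$ with $n\leq e(M)\leq \gamma n$.
\end{theorem}

Minimal multiplicity has to be excluded, as the rational double points show. Finite residue fields have to be excluded too. A complete equicharacteristic isolated singularity with finite residue field has only finitely many MCM modules of each multiplicity, because they are determined by their reductions modulo a fixed $\m$-primary ideal; see \cite[Section 4]{LW}. For non-isolated singularities we obtain weak Brauer-Thrall-II without either restriction.

\begin{theorem}\label{noniso}
Assume that $G(A)$ is \CM\ and that $A$ is not an isolated singularity.
\begin{enumerate}[\rm (1)]
\item If $G(A)$ is $(d-1)$-linear then weak Brauer-Thrall-II holds.
\item Let $A=Q/(f_1,\ldots,f_c)$ be a strict complete intersection with $Q$ Henselian and Nagata (for instance complete). Then $A$ has infinitely many indecomposable Ulrich modules of one multiplicity.
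\end{enumerate}
\end{theorem}

Part (1) contains \cite[Theorem 9.7]{P}. For Nagata rings, part (2) removes the factorization hypothesis from \cite[Theorem 8.1]{P} and replaces strict modules by Ulrich modules. Together the two theorems give the following answer for strict complete intersections.

\begin{corollary}\label{classify}
Let $A$ be a complete equicharacteristic strict complete intersection with $d\geq 2$ and $k$ algebraically closed. Weak Brauer-Thrall-II holds if and only if $A$ has infinitely many indecomposable MCM modules. Brauer-Thrall-I holds if and only if the indecomposable MCM modules have unbounded multiplicities.
\end{corollary}

\emph{The constructions behind the results:}

The modules in Theorem \ref{main} are summands of syzygies of Ulrich modules of smaller dimension. Such syzygies appear in \cite[Theorem 9.4]{P} for $d=2$. The idea that they remember the Ulrich module when the degree is not minimal is due, in the graded case, to Faenzi and Pons-Llopis \cite{FP}. We attach to a strict module $M$ a torsion sheaf on a projective line. It is additive in $M$, and its length is at most a constant times $e(M)$. We then make it contain a long cyclic subsheaf at a prescribed point.

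Theorem \ref{noniso} rests on the next result. It extends the finite length statement of \cite[Theorem 1.8]{P}, the main technical theorem of that paper, to all local rings, all modules and all $\m$-primary ideals. It also fixes the associated graded module, and not only the multiplicity.

\begin{theorem}\label{ext}
Let $I$ be a proper ideal of a Noetherian local ring $(A,\m)$ and let $M,N$ be finitely generated modules. There is an integer $r$ such that the middle term $E$ of every extension in $I^r\Ext^1_A(M,N)$ satisfies
\[
G_I(E)\cong G_I(M)\oplus G_I(N).
\]
If these middle terms fall into $h<\infty$ isomorphism classes, then $\m^hI^r\Ext^1_A(M,N)=0$.
\end{theorem}

In \cite[Remark 1.10]{P} the three questions are also raised for $\m$-primary ideals $I$ with $G_I(A)$ \CM. In spite of Theorem \ref{ext}, all three then have negative answers, even for a non-isolated hypersurface singularity of dimension two.

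\begin{theorem}\label{counter}
Let $A=k[[x,y,z]]/(z^2-y^3)$ and $I=(x^3,xy,y^2,z)$. Then $G_I(A)$ is \CM, and every MCM module $M$ with $G_I(M)$ \CM\ is free.
\end{theorem}

\begin{remark}
One would like to have Theorem \ref{main} without (i)--(iii), and Theorem \ref{noniso}(1) without the linearity hypothesis. We neither prove nor disprove these statements. Our method needs Ulrich modules whose codimension lies in the range where the resolution of $k$ is linear, and there is no general existence theorem for Ulrich modules; see \cite{IMWZ,An}.
\end{remark}

The paper is organized as follows. Section two contains preliminaries. In section three we prove Theorems \ref{ext} and \ref{noniso}(1). In section four we introduce our invariant, and in section five we prove Theorem \ref{main}. Section six contains the proofs of Theorem \ref{noniso}(2) and Corollary \ref{classify}. Theorem \ref{counter} is proved in the last section.

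\section{Preliminaries}
Modules over Noetherian rings are finitely generated throughout. We write $\mu(M)$ for the minimal number of generators of $M$, and $\Om^i(M)$ for its $i$-th syzygy in a minimal free resolution.

\begin{para}
\emph{Initial forms:} For a non-zero element $v$ of a module $F$ let $v^*\in G_I(F)$ be its initial form. For a submodule $K\subseteq F$ let $K^*\subseteq G_I(F)$ be the span of the initial forms of elements of $K$. Then $G_I(F/K)=G_I(F)/K^*$. If $a_1^*,\ldots,a_c^*$ is a $G(A)$-regular sequence then $G(A/(a_1,\ldots,a_c))=G(A)/(a_1^*,\ldots,a_c^*)$.

The depth of $M$ is at least that of $G(M)$. So a non-zero module $M$ is strict as soon as $G(M)$ is an MCM $G(A)$-module. Non-zero direct summands of strict modules are strict.
\end{para}

\begin{lemma}\label{onedegree}
If $K^*\subseteq G(F)$ is generated in a single degree $j$, then $G(K)\cong K^*(j)$.
\end{lemma}
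\begin{proof}
Put $K_n=K\cap\m^nF$. By hypothesis $K=K_j$ and $K_n=\m^{n-j}K+K_{n+1}$ for $n\geq j$. By the Artin-Rees lemma $K_{n'}\subseteq\m^{n-j}K$ for $n'\gg0$. Hence $K_n=\m^{n-j}K$.
\end{proof}

\begin{para}\label{ulrich}
\emph{Ulrich modules:} A non-zero graded module over a standard graded algebra is \emph{Ulrich of dimension $j$} if it is \CM\ with Hilbert series $e/(1-z)^j$ for an integer $e$. An $A$-module $E$ is Ulrich of dimension $j$ if $G(E)$ is. When no dimension is mentioned we mean $j=d$. This agrees with the usual definition, that $E$ is MCM and $e(E)=\mu(E)$; see \cite{BHU} or \cite[Section 2]{IMWZ}. Non-zero summands of Ulrich modules are Ulrich.

If $B$ is a one-dimensional quotient ring of $A$, then $\m^jB$ is Ulrich of dimension one for $j\gg0$. Indeed $G(\m^jB)=G(B)_{\geq j}(j)$ then has positive depth and constant Hilbert function.
\end{para}

\begin{lemma}\label{cut}
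Let $N$ be an Ulrich $A$-module of dimension $j\geq1$ and let $u$ be an endomorphism of $N$ with $uN\subseteq\m N$. Suppose that the induced endomorphism $u^*$ of $G(N)$, of degree one, is injective. Then $u$ is injective and $G(N/uN)=\coker u^*$. The module $N/uN$ is Ulrich of dimension $j-1$ and multiplicity $e(N)$.
\end{lemma}
\begin{proof}
For $0\neq v\in N$ the element $uv$ is non-zero with initial form $u^*(v^*)$. So $(uN)^*=u^*G(N)$, and the sequence $0\rt G(N)(-1)\rt G(N)\rt G(N/uN)\rt0$ is exact. It gives the depth and the Hilbert series of $G(N/uN)$.
\end{proof}

\begin{lemma}\label{tor}
Let $E$ be a graded Ulrich module, of any dimension, over a standard graded algebra $H$. Then $\Tor^H_i(E,k)$ is a graded subspace of $\Tor^H_i(k,k)^{e(E)}$ for all $i$.
\end{lemma}
\begin{proof}
We may assume that $k$ is infinite. An $E$-regular linear form $x$ acts as zero on Tor, so $\Tor^H_i(E,k)$ embeds in $\Tor^H_i(E/xE,k)$. Modulo a maximal regular sequence of linear forms, $E$ becomes $k^{e(E)}$.
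\end{proof}

\begin{proposition}\label{syz}
Suppose $G=G(A)$ is \CM\ and $c$-linear. Let $E$ be an Ulrich $A$-module of dimension $d-c$ and put $M=\Om^c_A(E)$. Then $G(M)\cong\Om^c_G(G(E))(c)$, the module $M$ is zero or strict, and
\[
e(M)\leq e(A)\,e(E)\dim_k\Tor^G_c(k,k).
\]
\end{proposition}
\begin{proof}
By Lemma \ref{tor}, $\Om^i_G(G(E))$ is generated in degree $i$ for $i\leq c$. Suppose that $i<c$ and $G(\Om^i_A(E))\cong\Om^i_G(G(E))(i)$. Let $K$ be the kernel of a minimal free cover $F\rt\Om^i_A(E)$. The map $G(F)\rt G(\Om^i_A(E))$ is again a minimal free cover, so $K^*\cong\Om^{i+1}_G(G(E))(i)$ is generated in degree one. Lemma \ref{onedegree} gives $G(K)\cong\Om^{i+1}_G(G(E))(i+1)$. This proves the first assertion by induction.

Since $G(E)$ has depth $d-c$, its $c$-th syzygy is zero or MCM. The bound follows from $e(M)\leq e(A)\mu(M)$ and Lemma \ref{tor}.
\end{proof}

\section{Extensions with a fixed associated graded module}
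In this section we prove Theorem \ref{ext} and deduce Theorem \ref{noniso}(1). The first half of the proof is an Artin-Rees perturbation argument of the kind used in \cite{E,QT}; for Ulrich modules compare \cite[Proposition 2.3]{KT}. The second half follows Huneke and Leuschke \cite{HL}. It uses Miyata's theorem \cite{Mi}: a short exact sequence of finitely generated modules over a Noetherian ring splits if its middle term is isomorphic to the direct sum of its ends.

\begin{proof}[Proof of Theorem \ref{ext}]
Write $M=F/K$ with $F$ free, and put $I^j=A$ for $j\leq0$. By the Artin-Rees lemma there is $r\geq1$ with $K\cap I^nF\subseteq I^{n-r+1}K$ for all $n$. A class in $I^r\Ext^1_A(M,N)$ is represented by a map $\phi\colon K\rt I^rN$. Its middle term is $E=(F\oplus N)/K_\phi$, where $K_\phi=\{(v,-\phi(v))\mid v\in K\}$. We have $\phi(K\cap I^nF)\subseteq I^{n+1}N$ for all $n\geq0$. So for $v\neq0$ the initial form of $(v,-\phi(v))$ is $(v^*,0)$. Thus $K_\phi^*=K^*\oplus0$ and $G_I(E)\cong G_I(M)\oplus G_I(N)$.

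Next let $\xi\colon0\rt N\xrightarrow{\iota}E\rt M\rt0$ be any extension, let $a\in\m$, and let $E'$ be the middle term of $a\xi$. We claim that $E'\cong E$ forces $\xi=0$. The push-out gives an exact sequence
\[
0\rt N\xrightarrow{(\iota,-a)}E\oplus N\rt E'\rt0,
\]
which splits by Miyata's theorem. If $(\rho_1,\rho_2)$ is a retraction, then $\rho_1\iota=1+a\rho_2$ is an automorphism of $N$. So $\xi$ splits.

Finally take $\xi\in I^r\Ext^1_A(M,N)$ and $a_1,\ldots,a_h\in\m$. Two of the $h+1$ extensions $a_1\cdots a_j\xi$, $0\leq j\leq h$, have isomorphic middle terms. By the claim one of them is zero. Hence $a_1\cdots a_h\xi=0$.
\end{proof}

\begin{corollary}\label{criterion}
Let $M,N$ be strict modules such that $\Ext^1_A(M,N)$ does not have finite length. Then there are infinitely many indecomposable strict modules of multiplicity at most $e(M)+e(N)$. If $M,N$ are Ulrich, these modules can be taken to be Ulrich.
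\end{corollary}
\begin{proof}
By Theorem \ref{ext} there are infinitely many modules $E$ with $G(E)\cong G(M)\oplus G(N)$. They are strict, and Ulrich if $M,N$ are. Each is a direct sum of at most $e(M)+e(N)$ indecomposable modules. So infinitely many indecomposable summands occur.
\end{proof}

\begin{proof}[Proof of Theorem \ref{noniso}(1)]
Choose a prime $P$ with $\dim A/P=1$ and $A_P$ not regular. Let $\kappa$ be the residue field of $A_P$. By \ref{ulrich}, the module $E=\m^j(A/P)$ is Ulrich of dimension one for $j\gg0$, and $E_P=\kappa$. The module $M=\Om^{d-1}_A(E)$ is non-zero because $A_P$ is not regular. It is strict by Proposition \ref{syz}.

Put $X=(A\oplus M)_P$ and let $\mathbf{x}$ be a system of parameters of $A_P$, which has dimension $d-1$. By \cite[3.1.16]{BH},
\[
\Ext^1_A(M,A\oplus M)_P\cong\Ext^d_{A_P}(\kappa,X)\cong\Ext^1_{A_P/(\mathbf{x})}(\kappa,X/\mathbf{x}X).
\]
Suppose this vanishes. Then $X/\mathbf{x}X$ is injective over $A_P/(\mathbf{x})$, so $X$ has finite injective dimension. It follows that $A_P$ is Gorenstein, and then that $M_P$ has finite projective dimension. So $\kappa$ has finite projective dimension, a contradiction. Now apply Corollary \ref{criterion}.
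\end{proof}

\section{The module $D(L)$}
In this section we construct the invariant which will distinguish strict modules.

\begin{para}\label{setup}
Assume that $k$ is infinite, that $G=G(A)$ is \CM\ of dimension $d\geq2$, and that $A$ does not have minimal multiplicity. Fix a linear system of parameters $x_1,\ldots,x_d$ of $G$ and put
\[
S=k[x_1,\ldots,x_d],\qquad R=S/(x_3,\ldots,x_d)=k[x_1,x_2].
\]
Then $G$ is a free $S$-module. The largest degree $s$ of an element of a homogeneous basis is the degree of the $h$-polynomial of $A$. So $s\geq2$.

For $\alpha\in k$ put $\lambda_\alpha=x_1-\alpha x_2$ and $\q_\alpha=(\lambda_\alpha,x_3,\ldots,x_d)\subseteq S$. The localization of an $S$-module $X$ at $\q_\alpha$ is denoted by $X_\alpha$. Thus $R_\alpha$ is a discrete valuation ring with uniformizer $\lambda_\alpha$.
\end{para}

\begin{definition}
For a graded $G$-module $L$ define graded $G$-modules
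\[
L^\dagger=\Hom_S(L,R),\qquad D(L)=L^\dagger/\,G\cdot(L^\dagger)_{<0}.
\]
For a strict module $M$, let $T_\alpha(M)$ be the torsion submodule of the $R_\alpha$-module $D(G(M))_\alpha$.
\end{definition}

The module $T_\alpha(M)$ depends only on the isomorphism class of $M$, and $T_\alpha$ commutes with direct sums. We first bound it from above.

\begin{lemma}\label{upper}
If $M$ is strict then $\sum_{\alpha\in k}\ell_{R_\alpha}(T_\alpha(M))\leq(s-1)e(M)$.
\end{lemma}
\begin{proof}
Put $L=G(M)$ and $\mu=\mu(M)\leq e(M)$. The $S$-module $L$ is free, with $\mu$ basis elements of degree zero and the others of positive degree. So $L^\dagger$ is $R$-free, with $\mu$ basis elements of degree zero and the others, say $\phi_j$, of negative degree.

The submodule $G\cdot(L^\dagger)_{<0}$ is spanned over $R$ by the elements $g\phi_j$, where $g$ runs through a homogeneous $S$-basis of $G$. It contains the $\phi_j$, and $\deg g\phi_j\leq s-1$. Hence $D(L)$ has a presentation matrix over $R$ with $\mu$ rows whose entries have degree at most $s-1$.

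Let $\delta$ be a non-zero minor of the largest possible size, with $\delta=1$ if the matrix is zero. By the Smith normal form over $R_\alpha$, the length of $T_\alpha(M)$ is at most the exponent of $\lambda_\alpha$ in $\delta$. The sum of these exponents is at most $\deg\delta\leq(s-1)\mu$.
\end{proof}

\begin{para}
For the lower bound put
\[
W=G^\dagger,\qquad Y=G\cdot W_{\leq-2}\subseteq W.
\]
Then $Y$ is a torsion-free $R$-module, and $Y\neq0$ because $s\geq2$. There is a natural isomorphism $\Hom_G(L,W)\cong L^\dagger$. A free resolution over $G$ is also one over $S$, so $\Ext^i_G(L,W)\cong\Ext^i_S(L,R)$ for all $i$.
\end{para}

\begin{lemma}\label{embed}
Let $c\geq1$ and suppose $G$ is $c$-linear. Let $E$ be a graded Ulrich $G$-module of dimension $d-c$ and put $L=\Om^c_G(E)(c)$. Then $\Ext^c_G(E(c),Y)$ is isomorphic to a submodule of $D(L)$.
\end{lemma}
\begin{proof}
By Lemma \ref{tor}, the term in position $c-1$ of the minimal resolution of $E(c)$ has the form $G(1)^b$. So for each graded $G$-module $X$ we have an exact sequence
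\[
X(-1)^b\xrightarrow{\rho_X}\Hom_G(L,X)\rt\Ext^c_G(E(c),X)\rt0.
\]
The module $E$ is also Ulrich over $S$. By Lemma \ref{tor}, the term in position $c$ of the minimal $S$-resolution of $E(c)$ is generated in degree zero. Therefore $\Ext^c_G(E(c),W)\cong\Ext^c_S(E(c),R)$ vanishes in negative degrees.

It follows that $(L^\dagger)_{<0}=\rho_W\big((W_{\leq-2})^b\big)$. So $G\cdot(L^\dagger)_{<0}$ is exactly the image of $\rho_Y$, viewed inside $\Hom_G(L,Y)\subseteq L^\dagger$. Hence $\coker\rho_Y$ embeds in $D(L)$.
\end{proof}

\begin{lemma}\label{lower}
Let $E,N$ be graded $G$-modules with $\Hom_G(N,Y)\neq0$. Let $\mathbf{y}=y_1,\ldots,y_c\in\q_\alpha$ be an $N_\alpha$-regular sequence whose image in $R$ is $\lambda_\alpha^n,0,\ldots,0$. Suppose $E_\alpha\cong N_\alpha/\mathbf{y}N_\alpha$ as $G_\alpha$-modules. Then $\Ext^c_G(E,Y)_\alpha$ contains a copy of $R_\alpha/(\lambda_\alpha^n)$.
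\end{lemma}
\begin{proof}
Let $\mathbb{F}$ be a free resolution of $N_\alpha$ over $G_\alpha$. Its tensor product with the Koszul complex $K(\mathbf{y})$ resolves $E_\alpha$. Now $\mathbb{H}=\Hom_{G_\alpha}(\mathbb{F},Y_\alpha)$ is a complex of $R_\alpha$-modules, so
\[
\Ext^c_G(E,Y)_\alpha\cong H^c\Hom_{R_\alpha}\big(K(\lambda_\alpha^n,0,\ldots,0),\mathbb{H}\big).
\]
This Koszul complex is a direct sum of shifts of $K(\lambda_\alpha^n)$, one of which lies in degrees $c$ and $c-1$. Thus $H^1\Hom_{R_\alpha}(K(\lambda_\alpha^n),\mathbb{H})$ is a direct summand of the right side. It contains $H^0(\mathbb{H})/\lambda_\alpha^nH^0(\mathbb{H})$. Finally $\Hom_G(N,Y)$ is a non-zero torsion-free $R$-module, so $H^0(\mathbb{H})=\Hom_G(N,Y)_\alpha$ is a non-zero free $R_\alpha$-module.
\end{proof}

\section{Proof of Theorem \ref{main}}
We keep the notation of section four. We first reduce the theorem to a statement on Ulrich modules, and then verify that statement in the three cases.

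\begin{proposition}\label{reduction}
Let $c\geq1$ and suppose $G$ is $c$-linear. Suppose there are a constant $e_0$ and an infinite set $\Sigma\subseteq k$ with the following property. For all $n\geq1$ and $\alpha\in\Sigma$ there is an Ulrich $A$-module $E$ of dimension $d-c$ with $e(E)\leq ne_0$, such that $G(E)$ satisfies the hypotheses of Lemma \ref{lower} for some $N$ and $\mathbf{y}$. Then the conclusion of Theorem \ref{main} holds.
\end{proposition}
\begin{proof}
Fix $n$. For $\alpha\in\Sigma$ take $E$ as in the statement and put $M=\Om^c_A(E)$. By Proposition \ref{syz} and Lemmas \ref{embed} and \ref{lower}, the module $M$ is strict and $T_\alpha(M)$ contains $R_\alpha/(\lambda_\alpha^n)$. Moreover $e(M)\leq\gamma_0n$, with $\gamma_0$ independent of $n$ and $\alpha$.

Write $M$ as a direct sum of indecomposable modules. Since $R_\alpha/(\lambda_\alpha^n)$ has a simple socle, it embeds in $T_\alpha(M^{\alpha})$ for one of the summands $M^{\alpha}$. Lemma \ref{upper} gives
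\[
n/(s-1)\leq e(M^{\alpha})\leq\gamma_0n.
\]
By the same lemma, a given strict module has $T_\alpha\neq0$ for only finitely many $\alpha$. So the modules $M^{\alpha}$, $\alpha\in\Sigma$, represent infinitely many isomorphism classes. Replace $n$ by $(s-1)n$ and put $\gamma=(s-1)\gamma_0$.
\end{proof}

\begin{para}
\emph{Case} (i). Take $c=d-1$, $\Sigma=k$, $N=G$ and $\mathbf{y}=\lambda_\alpha^n,x_3,\ldots,x_d$. Then $\Hom_G(N,Y)=Y\neq0$. Let $B$ be the quotient of $A$ by elements with initial forms $\mathbf{y}$, so that $G(B)=G/(\mathbf{y})$. By \ref{ulrich}, $E=\m^jB$ is Ulrich of dimension one for $j\gg0$, and $e(E)=ne(A)$. Up to a shift, $G(E)$ is a submodule of finite colength in $G/(\mathbf{y})$. So $G(E)_\alpha\cong G_\alpha/(\mathbf{y})$, and Proposition \ref{reduction} applies.
\end{para}

\begin{para}
\emph{Case} (ii). Take $c=1$, $\Sigma=k$, $N=G(U)$ and $\mathbf{y}=\lambda_\alpha^n$.

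If $N$ has full support, then $\Ass\Hom_G(N,Y)=\Supp N\cap\Ass Y$ is non-empty. If $G$ is Gorenstein, then $\Hom_S(G,S)\cong G(s)$. In that case $W$ is generated in degree $-s\leq-2$, so $Y=W$ and $\Hom_G(N,Y)=N^\dagger$. In both cases $\Hom_G(N,Y)\neq0$.

Choose $a,b\in\m$ with initial forms $\lambda_\alpha,x_2$. Let $u$ be the endomorphism of $U^n$ given by the $n\times n$ matrix with $a$ on the diagonal, $b$ on the superdiagonal and zeros elsewhere. The matrix of $u^*$ has determinant $\lambda_\alpha^n$, so $u^*$ is injective on $N^n$. By Lemma \ref{cut}, $E=\coker u$ is Ulrich of dimension $d-1$, with $e(E)=ne(U)$ and $G(E)=\coker u^*$.

As $x_2$ is a unit of $S_\alpha$, the matrix of $u^*$ is equivalent over $S_\alpha$ to the diagonal matrix with entries $1,\ldots,1,\lambda_\alpha^n$. So $G(E)_\alpha\cong N_\alpha/\lambda_\alpha^nN_\alpha$, and Proposition \ref{reduction} applies.
\end{para}

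For the last case we need Ulrich modules of dimension two. Part (1) of the next lemma is the construction of Ulrich sheaves on curves from \cite{ES}. The existence of Ulrich modules over two-dimensional complete local rings with geometrically reduced exceptional fiber is announced in the introduction of \cite{IMWZ}. Part (2) is the explicit version that we need.

\begin{lemma}\label{curve}
Let $k$ be algebraically closed, let $C$ be a reduced curve in a projective space over $k$, and let $\Delta\subseteq C$ be a finite set of closed points.
\begin{enumerate}[\rm (1)]
\item There are an integer $m\geq 0$ and smooth points $z_1,\ldots,z_r\in C\setminus\Delta$ with the following property. If $\mathcal{J}$ is their ideal sheaf and $\bb=\bigoplus_jH^0(\mathcal{J}(j))$, then $\bb(m+1)$ is Ulrich of dimension two and multiplicity $\deg C$.
\item Let $(B,\m)$ be a Henselian local ring such that $G(B)$ is \CM\ and is the homogeneous coordinate ring of $C$. Then $B$ has an ideal $\af$ with $G(\af)\cong\bb(m+1)$.
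\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose $m\geq0$ with $H^1(\Oc_C(m))=0$ and put $r=h^0(\Oc_C(m))$. Since $C$ is reduced, a non-zero section is non-zero at some smooth point outside $\Delta$. So we can choose $z_1,\ldots,z_r$ one at a time such that evaluation $H^0(\Oc_C(m))\rt k^r$ is bijective. Then $\mathcal{J}(m)$ has no cohomology. Its direct image under a finite linear projection $C\rt\PP^1$ is a vector bundle without cohomology, hence equals $\Oc(-1)^{\deg C}$. So $\bb(m+1)$ is free over the coordinate ring of $\PP^1$, with a basis in degree zero.

(2) Put $H=G(B)$. As $H$ has depth two, $H=\bigoplus_jH^0(\Oc_C(j))$ and $\bb$ is the homogeneous ideal of the points.

We first lift each point $z_i$ to a smooth curve in $\Spec B$. Choose $a,x\in\m$ with linear initial forms such that $a^*$ cuts $C$ in a finite scheme having $z_i$ as a reduced point, and $x^*$ vanishes nowhere on that scheme. Put $B_1=B/(a)$, so that $G(B_1)=H/(a^*)$. The element $x$ is regular on $B_1$ and generates a reduction of $\m B_1$. So the blow-up $B_2=B_1[\m/x]$ is finite over $B$, and $\Spec B_2/xB_2=\Proj H/(a^*)$.

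Since $B$ is Henselian, the point $z_i$ gives a direct factor $V$ of $B_2$ with $V/\m V=V/xV=k$. Then $V$ is a discrete valuation ring, and $B\rt V$ is onto by Nakayama's lemma. If $P_i$ is its kernel, then $H/P_i^*=G(V)$ is the coordinate ring of $z_i$.

Put $\af=P_1\cap\cdots\cap P_r$. Then $\af^*\subseteq\bb$. The ring $B/\af$ is \CM\ of dimension one and multiplicity $r$, so
\[
\dim_k(H/\af^*)_j=\mu(\m^j(B/\af))\leq r\quad\text{for all }j.
\]
On the other hand $\dim_k(H/\bb)_j=r$ for $j\geq m$, and $\bb_j=0$ for $j\leq m$. Therefore $\af^*=\bb$. This ideal is generated in degree $m+1$, so Lemma \ref{onedegree} finishes the proof.
\end{proof}

\begin{para}
\emph{Case} (iii). By case (i) we may assume $d\geq3$. Take $c=d-2$ and $N=G_{\mathrm{red}}$. As $N$ has full support, $\Hom_G(N,Y)\neq0$.

The scheme $X=\Proj N$ is reduced of pure dimension $d-1$. For general $x_1,\ldots,x_d$ the finite map $\pi\colon X\rt\PP^{d-1}=\Proj S$ is \'etale over a dense open set $\mathcal{U}$. After a linear change of coordinates in $S$, the line $x_3=\cdots=x_d=0$ meets $\mathcal{U}$. Let $\Sigma$ be the cofinite set of $\alpha\in k$ with $\q_\alpha\in\mathcal{U}$. For $\alpha\in\Sigma$ put
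\[
\mathbf{y}=\lambda_\alpha^n-x_2^{n-1}x_3,\ x_4,\ldots,x_d.
\]
This sequence is regular on the free $S_\alpha$-module $N_\alpha$. It defines an integral curve $\Gamma\subseteq\PP^{d-1}$ of degree $n$ through $\q_\alpha$.

The scheme $\pi^{-1}(\Gamma)$ is cut out in $X$ by $d-2$ equations, so each of its components dominates $\Gamma$. It is reduced over $\Gamma\cap\mathcal{U}$. Apply Lemma \ref{curve}(1) to $C=\pi^{-1}(\Gamma)_{\mathrm{red}}$ and $\Delta=\pi^{-1}(\q_\alpha)$. We have $\deg C\leq ne(A)$. The maps from $\bb$ and from $N/\mathbf{y}N$ to $\bigoplus_jH^0(\Oc_C(j))$ become isomorphisms at $\q_\alpha$. So $\bb_\alpha\cong N_\alpha/\mathbf{y}N_\alpha$.

It remains to find an $A$-module $E$ with $G(E)\cong\bb(m+1)$. If $A$ is graded, take $E=\bb(m+1)\otimes_GA$. This works because $\bb(m+1)$ is generated in degree zero.

Suppose instead that $A$ is Henselian and $G$ is reduced. Then $G/(\mathbf{y})$ is \CM\ and generically reduced, so it is the coordinate ring of $C$. It equals $G(B)$, where $B$ is the quotient of $A$ by elements with initial forms $\mathbf{y}$. Take for $E$ the ideal of $B$ given by Lemma \ref{curve}(2).

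In both situations Proposition \ref{reduction} applies. This completes the proof of Theorem \ref{main}. \qed
\end{para}

\section{Strict complete intersections}
By Corollary \ref{criterion}, Theorem \ref{noniso}(2) is a consequence of the following result.

\begin{theorem}\label{sci}
Let $(Q,\n)$ be a Henselian Nagata regular local ring and let $A=Q/(f_1,\ldots,f_c)$ be a strict complete intersection. Let $P\supseteq(f_1,\ldots,f_c)$ be a prime of $Q$ with $\dim Q/P=1$ and $A_P$ not regular. Then there is an Ulrich $A$-module $U$ with $\Ext^1_A(U,U)_P\neq0$.
\end{theorem}

We use the generalized Clifford algebra construction of \cite{BaH,HUB}. The additional point is to control it at $P$, for which we keep track of some rows and columns.

\begin{lemma}\label{root}
Let $\Bf\subseteq\Af$ be ideals of a commutative ring $\Lambda$, let $t\geq2$ and let $g\in\Bf^2\Af^{t-2}$. There are integers $\nu\geq\nu_0\geq1$ and a $\nu\times\nu$ matrix $w$ with entries in $\Af$ such that $w^t=g\cdot1$, and such that the first $\nu_0$ rows and the first $\nu_0$ columns of $w$ have entries in $\Bf$.
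\end{lemma}
\begin{proof}
Let $\Phi_t$ be the $t$-th cyclotomic polynomial. The ring $\Lambda[\zeta]=\Lambda[Z]/(\Phi_t)$ is finite and free over $\Lambda$. By restriction of scalars it suffices to find $w$ over $\Lambda[\zeta]$, for the extended ideals, with one basis vector whose row and column lie in $\Bf$.

Suppose first that $g=u_1\cdots u_t$ with $u_1,u_2\in\Bf$ and all $u_j\in\Af$. On a free module with basis $e_j$, $j\in\mathbb{Z}/t$, put $we_{j-1}=u_je_j$ for $1\leq j\leq t$. Then $w^t=g$, and the row and column of $e_1$ lie in $\Bf$. The diagonal matrix $\sigma$ with $\sigma e_j=\zeta^je_j$ satisfies $\sigma^t=1$ and $\sigma w=\zeta w\sigma$.

Now let $w'$, with distinguished basis vector $e'$, be a solution for another element $g'$. Put $X=w\otimes1$ and $X'=\sigma\otimes w'$. Then $X'X=\zeta XX'$. The Gaussian binomial coefficients $\binom{t}{j}_\zeta$ vanish for $0<j<t$, so
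\[
(X+X')^t=X^t+X'^t=g+g'.
\]
The row and column of $e_1\otimes e'$ in $X+X'$ lie in $\Bf$. The lemma follows by induction on the number of products in $g$.
\end{proof}

\begin{para}\label{Tsetup}
Let $t_i$ be the order of $f_i$. Dividing $Q$ by the equations of order one, we may assume that all $t_i\geq2$. Let $\kappa$ be the fraction field of $Q/P$ and let $V$ be the normalization of $Q/P$. By our hypotheses $V$ is a discrete valuation ring, finite over $Q$.

Order a regular system of parameters $x=x_1,x_2,\ldots,x_m$ of $Q$ so that $\n V=xV$. Choose $Q$-algebra generators $v_2,\ldots,v_q$ of $V$ with $v_j=x_j/x$ for $2\leq j\leq m$. Put $T=Q[Z_2,\ldots,Z_q]$ and let $\p$ be the kernel of the map $T\rt V$ with $Z_j\mapsto v_j$. Note that $x\notin\p$. Set
\[
y_j=x_j-xZ_j\quad(2\leq j\leq m),\qquad J=\n T=(x,y_2,\ldots,y_m),
\]
\[
\bb=\p\cap J=x\p+(y_2,\ldots,y_m).
\]
\end{para}

\begin{lemma}\label{normalform}
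After renumbering the $f_i$, there are $\ell_i\in\bb$, $\lambda_i\in T$ and $g_i\in\bb^2J^{t_i-2}$ such that
\[
f_i=x^{t_i-1}\ell_i-g_i\quad(i<c),\qquad f_c=x^{t_c-1}\sum_{i<c}\lambda_i\ell_i-g_c.
\]
\end{lemma}
\begin{proof}
Let $\mathfrak{M}\subseteq T$ be the preimage of the maximal ideal of $V$. As $T_{\mathfrak{M}}$ and $V$ are regular, $\p/\p^2$ is a free $V$-module. As $T_{\mathfrak{M}}/J$ is regular of codimension $m$, the $y_j$ are linearly independent modulo $\mathfrak{M}^2$. So their classes $[y_j]$ are part of a basis of $\p/\p^2$.

We claim that $x(\bb\cap\p^2)\subseteq\bb^2$. Let $\ell=xa+\sum a_jy_j\in\p^2$ with $a\in\p$. From $x[a]+\sum a_j[y_j]=0$ we see that the image of each $a_j$ lies in $xV$. Write $a_j=xb_j+a_j'$ with $a_j'\in\p$, and put $a'=a+\sum b_jy_j$. Then $\ell=xa'+\sum a_j'y_j$ and $x[a']=0$, so $a'\in\p^2$. Hence $\ell\in\p\bb$ and $x\ell\in\bb^2$, as claimed.

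We have $J^t=x^{t-1}J+(y_2,\ldots,y_m)^2J^{t-2}$ for $t\geq2$. So for every $i\leq c$ we can write $f_i=x^{t_i-1}\ell_i-g_i$ with $\ell_i\in J$ and $g_i\in\bb^2J^{t_i-2}$. Since $f_i\in\p$, we get $\ell_i\in\bb$.

As $A_P$ is not regular, some combination $\sum a_if_i$, with $a_i\in Q$ not all in $P$, lies in $P^2$. Thus the $[\ell_i]$ are linearly dependent over $V$. Divide a relation by a coefficient of least valuation and renumber. We obtain $\lambda_i\in T$ with $\ell=\ell_c-\sum_{i<c}\lambda_i\ell_i\in\bb\cap\p^2$. By the claim $x^{t_c-1}\ell\in\bb^2J^{t_c-2}$, and we absorb this term into $g_c$.
\end{proof}

\begin{para}\label{marked}
A \emph{marked module} consists of a finitely generated $Q$-module $N$, a commutative $T$-algebra $\Lambda$ acting on $N$ compatibly with $Q$, and a decomposition
\[
N\otimes_Q\kappa=N_0\oplus N_1
\]
of $\Lambda\otimes_Q\kappa$-modules with $N_0\neq0$ and $\p N_0=0$. To it we attach the ideals
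\[
\Af=\{u\in\Lambda\mid uN\subseteq\n N\}\supseteq J\Lambda,\qquad\Bf=\{u\in\Af\mid uN_0=0\}\supseteq\bb\Lambda.
\]

Let $g\in\Bf^2\Af^{t-2}$ and take $w$ as in Lemma \ref{root}. Then $N^\nu$ is a marked module, with algebra $\Lambda[w]$ and decomposition $N_0^{\nu_0}\oplus(N_0^{\nu-\nu_0}\oplus N_1^\nu)$. Its two ideals contain the old ones, and $w$ lies in the new $\Bf$. We call this operation \emph{adjoining a $t$-th root of $g$}.
\end{para}

\begin{proof}[Proof of Theorem \ref{sci}]
Put $A_i=Q/(f_1,\ldots,f_i)$. For $0\leq i<c$ we construct a marked module $N$ which is Ulrich over $A_i$ and satisfies $x\ell_j\in\Bf^2$ for all $j\leq i$.

Let $i=0$. For each $j$ there is a monic $p_j\in Q[Z]$ with $p_j(v_j)=0$ and $p_j'(v_j)\neq0$. Indeed, take a monic $p$ of degree at least two with $p(v_j)=0$, and write $v_j=a/b$ with $a,b\in Q$ and $b\notin P$. Then one of $p$ and $p+bZ-a$ will do. Put $N=\Lambda=T/(p_2(Z_2),\ldots,p_q(Z_q))$. This is a free $Q$-module. Since $v_j$ is a simple root of $p_j$ over $\kappa$, the algebra $N\otimes_Q\kappa$ has a direct factor $N_0=\kappa$ killed by $\p$.

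Now let $1\leq i<c$ and suppose $N$ has been constructed for $i-1$. Write $t=t_i$ and $\ell=\ell_i$. After adjoining a $t$-th root of $g_i$, we have $w\in\Bf$ with $w^t=g_i$. Define $t\times t$ matrices $C,C'$ by
\[
Ce_j=xe_{j+1}\ \ (j<t),\quad Ce_t=\ell e_1;\qquad C'e_1=xe_t,\quad C'e_j=\ell e_{j-1}\ \ (j>1).
\]
Then $C^t=x^{t-1}\ell$ and $CC'=C'C=x\ell$. The commutative ring $\Lambda[C,C']$ acts on $N^t$. Put
\[
u=C-w,\qquad u'=\sum_{j=0}^{t-1}C^jw^{t-1-j}.
\]
Then $uN^t\subseteq\n N^t$, $u'N^t\subseteq\n^{t-1}N^t$ and $u'u=f_i$. The form $f_i^*$ is regular on the MCM $G(A_{i-1})$-module $G(N^t)$, so $u^*$ is injective. By Lemma \ref{cut}, $N'=N^t/uN^t$ is an Ulrich $A_i$-module.

Mark $N'$ by the algebra $\Lambda[C,C']$ and the summands $N_0'=N_0^t/uN_0^t$ and $N_1'=N_1^t/uN_1^t$. On $N_0$ the elements $w$ and $\ell$ act as zero, while $x$ is invertible. Hence
\[
uN_0^t=CN_0^t=N_0e_2\oplus\cdots\oplus N_0e_t\supseteq C'N_0^t.
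\]
So $N_0'\cong N_0$ is non-zero, and it is killed by $C$ and $C'$. The new ideal $\Bf$ therefore contains $C$, $C'$ and the old ideal $\Bf$. In particular $x\ell=CC'\in\Bf^2$. This completes the construction.

Take the marked module obtained for $i=c-1$. By Lemma \ref{normalform} we have $f_c\in\Bf^2\Af^{t_c-2}$. After adjoining a root, we have $w\in\Bf$ with $w^{t_c}=f_c$. Then $(w^*)^{t_c}=f_c^*$ is injective on $G(N)$. By Lemma \ref{cut}, $w$ is injective and $U=N/wN$ is an Ulrich $A$-module. As $t_c\geq2$, we have an exact sequence of $A$-modules
\[
0\rt U\xrightarrow{w}N/w^2N\rt U\rt0.
\]
After tensoring with $\kappa$, its first map kills the non-zero summand $N_0$ of $U\otimes_Q\kappa$. So the sequence does not split at $P$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{classify}]
Both conditions are clearly necessary. The $h$-polynomial of $A$ has degree $\sum(t_i-1)$. If this is at least two, then Brauer-Thrall-II holds by Theorem \ref{main}(ii) and \cite[2.5]{HUB}, and there is nothing more to prove.

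Otherwise $A$ is regular or a hypersurface of multiplicity two. Every non-zero MCM module is then strict, which gives the second assertion. For the first, suppose that $A$ has infinitely many indecomposable MCM modules. If the singularity is not isolated, apply Theorem \ref{noniso}(2). If it is isolated, apply the theorem of Dieterich and Popescu-Roczen \cite[Theorem 5.1]{LW}. It states that an isolated singularity $k[[x_0,\ldots,x_d]]/(f)$ of infinite \CM\ type, with $k$ algebraically closed, has infinitely many indecomposable MCM modules in each of infinitely many multiplicities.
\end{proof}

\section{$\m$-primary ideals}
We first note that in dimension one the choice of ideal does not matter. Let $A$ be a non-reduced \CM\ local ring of dimension one, let $P$ be a minimal prime with $A_P$ not a field, and let $I$ be $\m$-primary. For $j\gg0$ the module $M=I^j(A/P)$ has $G_I(M)$ \CM, and $\Ext^1_A(M,M)_P\neq0$. By Theorem \ref{ext} and the proof of Corollary \ref{criterion}, weak Brauer-Thrall-II holds for the $I$-adic filtration. We now show that this fails in dimension two.

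\begin{proof}[Proof of Theorem \ref{counter}]
Give $x,y,z$ the weights $1,2,3$. Let $\w_j\subseteq A$ be the ideal generated by the monomials of weight at least $j$. Then $I=\w_3$.

The ring $A$ is free over $k[[x^3,z]]$ with basis $x^iy^j$, $0\leq i,j\leq2$. These basis elements have weight at most $6$, and the only one of weight $6$ is $(xy)^2\in I^2$. It follows that $I^n=\w_{3n}$ for all $n$, and that $G_I(A)$ is free over $k[(x^3)^*,z^*]$. So $G_I(A)$ is \CM.

Let $M\neq 0$ be MCM with $G_I(M)$ \CM. Then $(x^3)^*,z^*$ is a regular sequence on $G_I(M)$. Hence for $v\in M$ we have
\begin{align}
x^3v\in I^2M&\implies v\in IM,\label{c1}\\
zv\in I^2M+x^3M&\implies v\in IM.\label{c2}
\end{align}

Identify $A/(x)$ with the subring $k[[\tau^2,\tau^3]]$ of $V=k[[\tau]]$. The module $\ov{M}=M/xM$ is torsion-free over $A/(x)$, so it lies in the free $V$-module $V\ov{M}$ that it generates. Choose $e_1,\ldots,e_r\in M$ whose images form a basis of $V\ov{M}$, and put $F=\sum Ae_i$. In any relation among the $e_i$ all coefficients are divisible by $x$. Since $x$ is $M$-regular, we can cancel it and repeat. So $F$ is free.

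Let $M'=\{v\in M\mid\ov{v}\in\tau V\ov{M}\}$. Then $M=F+M'$. For $v\in M'$ we have $z\ov{v}\in\sum\tau^4V\ov{e}_i$. As $\tau^4V$ is the image of $\w_4$, this gives $zv\in\w_4M+xM$. Multiplying by $x^2$ and using \eqref{c2}, we obtain $x^2v\in IM$. Then $x^3(yv)=xy(x^2v)\in I^2M$, so $yv\in IM$ by \eqref{c1}. We have shown that
\[
(x^2,y)M\subseteq F+\w_3M.
\]

Since $z^2=y^3$, every monomial of weight at least $5$ equals, in $A$, a monomial divisible by $x^2$ or by $y$. Both $x^2$ and $y$ have weight two. Therefore $\w_jM\subseteq F+\w_{j+1}M$ for all $j\geq5$. By Krull's intersection theorem $\w_5M\subseteq F$, so $M/F$ has finite length. Both $F$ and $M$ have depth two, and so $M=F$.
\end{proof}

\end{document}
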